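\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathpazo}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\two}{\textnormal{\textsc{TwoChoice}}}
\newcommand{\paced}{\textnormal{\textsc{Paced}}}

\title{The Knapsack Secretary Problem Admits\\ a $2/9$-Competitive Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the knapsack secretary problem, items arrive in random order and an online algorithm must choose a valuable subset that fits in a knapsack. The optimal competitive ratio was recently shown to be below $1/e$, but the best known algorithm guarantees only $0.178$, less than half of the best upper bound.

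We give a polynomial-time algorithm with competitive ratio $2/9\approx0.222$. It runs one of two rules, chosen at random. The first accepts at most two items. The second packs items according to a linear program in which sizes are inflated exponentially. Against every feasible set, each rule earns a fraction of each item's value that depends only on the item's size, and a convex combination of the two fractions equals $2/9$ at every size. The proof needs no computer search. The optimal ratio remains open.
\end{abstract}

\section{Introduction}

The classical secretary problem has optimal competitive ratio $1/e$~\cite{Dynkin}. A central theme in online algorithms is to understand how this ratio changes when several items may be accepted subject to a constraint. For matroids we now know that it does not change: Singla~\cite{Singla} obtained the ratio $1/4$ for every matroid, and the ratio $1/e$ followed soon afterwards~\cite{Huang,Abdi}.

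Knapsack constraints are much less well understood. Here each item has a value and a size. The items are revealed in uniformly random order, each must be accepted or rejected on arrival, and the accepted sizes must sum to at most one. Babaioff, Immorlica, Kempe, and Kleinberg~\cite{BIKK} posed the problem and obtained the ratio $1/(10e)$. Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV} raised it to $0.124$, Albers, Khan, and Ladewig~\cite{AKL} to $0.150$, and Klimm and Knaack~\cite{KK} to $0.153$. The best known ratio is $0.178$, due to Balkanski, Chatzitheodorou, Fotakis, and Tolias~\cite{BCFT}.

Balkanski et al.\ also proved that $1/e$ cannot be attained. Garbea, Patel, and Pountourakis~\cite{GPP} proved this independently, with the stronger upper bound $0.36437$. These results separate knapsacks from matroids, but they leave a factor of more than two between the upper and lower bounds.

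\begin{center}
\emph{What fraction of the optimum can be guaranteed under a knapsack constraint?}
\end{center}

Our main result raises the lower bound.

\begin{theorem}\label{thm:main}
The knapsack secretary problem has a polynomial-time $2/9$-competitive algorithm.
\end{theorem}

The theorem holds for every number of items. It also improves the ratio $1/5.10-o(1)$ obtained in~\cite{GPP} for $1$--$B$ instances with fixed $B\ge3$, in which all sizes are $1/B$ or $1$. We do not determine the optimal ratio: it lies between $2/9$ and $0.36437$. Unlike the results of~\cite{KRTV,KK}, ours does not cover the generalized assignment problem.

One of our two subroutines exceeds $1/e$ when the optimum is made of moderately small items. No assumption is needed on the other items of the instance.

\begin{corollary}\label{cor:small}
There is a polynomial-time algorithm that is $0.387$-competitive on every instance that has an optimal solution using only items of size at most $1/8$.
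\end{corollary}

\paragraph{Related work.}
Randomizing between a secretary rule and a packing rule goes back to~\cite{BIKK}. Abels, Ladewig, Schewior, and Stinzend\"orfer~\cite{ALSS} use such a mixture to obtain the ratio $1/(e+1)-o(1)$ on $1$--$B$ instances with large $B$. They also introduce \emph{boosting}, which ranks small items as if they were more valuable, and use it to obtain $1/e-o(1)$ on $1$--$2$ instances. Our first rule builds on boosting, and on their observation that accepting the second-ranked item pays for its cost. Our second rule follows Kesselheim et al.~\cite{KRTV} in solving a linear program with scaled capacity on the items seen so far and in analyzing it by conditioning on the last arrival. From~\cite{BCFT} we take the idea of covering size-dependent deficits of a packing rule by a secretary rule, through prefix sums over ranks.

\subsection{Technical Overview}

The analysis in~\cite{BCFT} bounds the optimum by a density-greedy solution plus one further item, and this bound can be twice the optimum. We compare directly with an arbitrary feasible set $Q$. For each of our rules we find a function $h$, its \emph{profile}, such that the rule earns at least $\sum_{i\in Q}h(s_i)v_i$ in expectation. Profiles add under mixing, so it suffices to find two complementary ones.

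\smallskip\noindent\textbf{The Two-Choice Rule.}
The first rule discounts items of size above $2/3$ by a factor $7/4$ and runs the classical secretary algorithm on the discounted values. It then looks for a second item, comparing it only with earlier items that \emph{fit with the first}. This restriction prevents a crowd of bulky items from setting a threshold that no useful item can pass. The cutoff $2/3$ creates a dichotomy. If the first item is larger than $2/3$, the discount makes it almost as valuable as two items. Otherwise it fits with all but at most two members of $Q$. The resulting profile grows like $1.15s$ for small sizes $s$ and levels off at about $0.346$.

\smallskip\noindent\textbf{The Paced Rule.}
At time $u\in[0,1]$, the second rule solves a fractional knapsack problem with budget $u$ on the items seen so far. An item of size $s$ is charged $(e^{4s}-1)/4$. This charge is exactly what is needed to control the exponential moment of the load, \emph{conditional on the set of items that have arrived}. Every arriving item therefore fits with a probability that can be bounded from its size and arrival time alone, and we put that bound into the objective of the linear program. A variance estimate then compares the program with $Q$. The profile starts at about $0.622$ and vanishes near size $0.45$.

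\section{Preliminaries}

An instance has $n$ items, where item $i$ has value $v_i\ge0$ and size $s_i\in(0,1]$. A set is \emph{feasible} if its total size is at most $1$, and $\opt$ denotes the largest value of a feasible set. An algorithm is $c$-competitive if its expected value is at least $c\cdot\opt$ on every instance. We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. Running times count arithmetic operations, exponentiations, and draws of uniform random numbers.

We use the standard continuous-time model, in which the items arrive at independent uniform times in $[0,1]$. An algorithm that knows $n$ simulates it by sorting $n$ uniform numbers. Ties are broken by independent random tags attached to the items. We condition on the tags throughout, so tie-breaking does not depend on the arrival times.

\begin{definition}
An algorithm has \emph{profile} $h:(0,1]\to[0,1]$ if, for every instance and every feasible set $Q$, its expected value is at least $\sum_{i\in Q}h(s_i)v_i$.
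\end{definition}

A profile is a guarantee on total value. The algorithm may earn this value from items outside $Q$.

\section{The Algorithm}

Our algorithm runs \two{} (Algorithm~\ref{alg:two}) with probability $9/14$ and \paced{} (Algorithm~\ref{alg:paced}) with probability $5/14$. Define
\begin{equation}\label{eq:profiles}
g(s)=\begin{cases}\min\{28/81,\ 1.15s-0.85s^2\}&\text{if }s\le1/2,\\ 28/81&\text{if }s>1/2,\end{cases}
\qquad\qquad f(s)=\frac{28}{45}-\frac95\,g(s).
\end{equation}
Thus $f(s)=(28/45-2.07s+1.53s^2)^+$ for $s\le1/2$, and $f(s)=0$ for $s\ge0.451$.

\begin{proposition}\label{prop:two}
\two{} has profile $g$.
\end{proposition}

\begin{proposition}\label{prop:paced}
\paced{} has profile $f$.
\end{proposition}

We prove these propositions in Sections~\ref{sec:two} and~\ref{sec:paced}, and combine them in Section~\ref{sec:together}.

\subsection{Contribution of the Two-Choice Rule}\label{sec:two}

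Call an item \emph{large} if its size exceeds $2/3$. The \emph{weight} $\omega_i$ of an item is $7/4$ if it is large and $1$ otherwise, and its \emph{score} is $w_i=v_i/\omega_i$. Items are ranked by decreasing score. Two distinct items are \emph{partners} if their sizes sum to at most $1$. Throughout this subsection, $a=1/4$.

To avoid boundary cases, the rule appends an infinite list of dummy items of size and value zero. They are ranked in list order below all real items and have independent uniform arrival times. Once one dummy in the list arrives before time $a$, the lower-ranked dummies cannot affect any decision. Hence only four need to be generated in expectation.

\begin{algorithm}[ht]
\caption{\two}\label{alg:two}
Reject all items that arrive by time $a$\;
Accept the first later item that outranks all earlier items, and call it the \emph{leader}\;
Accept the first subsequent partner of the leader that outranks all earlier partners of the leader\;
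Reject all other items\;
\end{algorithm}

The output is feasible. Name the items by rank, so that the real items are $1,\dots,n$, and fix a feasible set $Q$. For $k\le n$, let
\[
B_k=\E\Big[\sum_{i\in[k]}\omega_i\mathbf 1[i\text{ is accepted}]\Big],
\qquad
D_k=\sum_{i\in Q\cap[k]}\omega_i\,g(s_i).
\]
With $w_{n+1}=0$, summation by parts shows that the expected value of the rule is $\sum_{k\le n}(w_k-w_{k+1})B_k$. Likewise $\sum_{i\in Q}g(s_i)v_i=\sum_{k\le n}(w_k-w_{k+1})D_k$. Proposition~\ref{prop:two} therefore follows from the next lemma.

\begin{lemma}\label{lem:prefix}
For every $k\le n$, we have $B_k\ge D_k$.
\end{lemma}

We first bound the contribution of each possible leader, and then prove the lemma.

\paragraph{The first acceptance.}
For $j,r\ge1$, define
\[
P_j=\int_a^1\frac at(1-t)^{j-1}\,dt,\qquad
E_j=\int_a^1\frac at(1-t)^{j-1}\,t\ln\frac1t\,dt,\qquad
\zeta_r=\frac1{4(r+1)}+\frac{15}{4(r+5)}.
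\]
The integrals show that $P_j$, $E_j$, and $E_j-E_{j+1}$ decrease with $j$, and that
\begin{equation}\label{eq:decay}
E_j\le P_{j+1}\le\tfrac34P_j,\qquad \sum_{j\ge1}P_j=\tfrac34 .
\end{equation}
The values in Table~\ref{tab:constants} follow from the identities
\[
P_1=\frac{\ln4}4,\qquad P_{j+1}=P_j-\frac{(3/4)^j}{4j},\qquad E_j=\frac{(3/4)^jP_1-P_{j+1}}j .
\]

\begin{table}[ht]
\centering\small
\caption{The constants $P_j$ and $E_j$, rounded to five decimals.}\label{tab:constants}
\begin{tabular}{c cccccccccc}
\toprule
$j$&1&2&3&4&5&6&7&8&9&10\\
\midrule
$P_j$&.34657&.15907&.08876&.05360&.03383&.02196&.01455&.00978&.00665&.00457\\
$E_j$&.10086&.05309&.03087&.01896&.01206&&&&&\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:leader}
The event that item $j$ becomes the leader at time $t\in(a,1)$ has density $(a/t)(1-t)^{j-1}$. Conditional on this event, all higher-ranked items arrive after $t$, and each lower-ranked item independently arrives before $t$ with probability $t$. The items that arrive after $t$ do so in uniformly random order.
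\end{lemma}

\begin{proof}
Suppose $j$ arrives at time $t$. It becomes the leader exactly when the $j-1$ higher-ranked items arrive later and the best item arriving before $t$ arrives by time $a$. Given the set of items that arrive before $t$, the second condition has probability $a/t$, whatever that set is. It is also independent of the arrival times after $t$.
\end{proof}

\paragraph{The second acceptance.}
Fix $k$. For $j\le k$, let $b_j$ be the part of the expectation $B_k$ that comes from outcomes in which $j$ is the leader. Then $B_k\ge\sum_{j\le k}b_j$.

\begin{lemma}\label{lem:second}
For every $j\le k$, the following hold.
\begin{enumerate}
\item[(a)] $b_j\ge\omega_jP_j$.
\item[(b)] If $j$ has at least $r\ge1$ partners in $[k]$, then $b_j\ge\omega_jP_j+\max\{E_j,\ P_{j+1}-\zeta_rP_{j+r+1}\}$.
\item[(c)] If, in addition, one of these partners outranks $j$, then $b_j\ge\omega_jP_j+\max\{E_{j-1},\ P_j-\zeta_rP_{j+1}\}$.
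\end{enumerate}
If all partners of $j$ in $[k]$ are large, the maxima in (b) and (c) may be multiplied by $7/4$.
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:leader}. For the other parts, condition on $j$ becoming the leader at time $t$. Let $\chi$ be the conditional probability that a second item is accepted and lies in $[k]$.

List the partners of $j$ by rank. Those in $[k]$ form an initial segment of some length $r'\ge r$, and $h\le r'$ of them outrank $j$. Let $N$ be the length of the longest initial segment whose members all arrive after $t$. By Lemma~\ref{lem:leader}, $N=h+G$, where $\Pr[G=x]=t(1-t)^x$ for $x\ge0$. The partner in position $N+1$ has already arrived, so only the first $N$ partners can be accepted. If $N\ge1$, the earliest of them is accepted, and it is uniformly distributed among them. Hence
\[
\chi=\E\big[\min\{1,r'/N\}\,\mathbf 1[N\ge1]\big].
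\]

Let $z=\E[(1+G)/(r+1+G)]$. This quantity decreases with $t$. At $t=1/4$ we have $\Pr[G=0]=1/4$ and $\E[1+G\mid G\ge1]=5$. Jensen's inequality, applied on the event $G\ge1$, gives $z\le\zeta_r$.

If $h=0$, the memorylessness of $G$ gives
\begin{equation}\label{eq:h0}
\chi\ge(1-t)-(1-t)^{r+1}z\ge(1-t)-\zeta_r(1-t)^{r+1},
\qquad
\chi\ge\sum_{x\ge1}\frac{t(1-t)^x}{x}=t\ln\frac1t .
\end{equation}
If $h\ge1$, then $\min\{1,r'/N\}\ge r'/(r'+G)\ge r/(r+G)$, so
\begin{equation}\label{eq:h1}
\chi\ge1-(1-t)z\ge1-\zeta_r(1-t),
\qquad
\chi\ge\E\Big[\frac1{1+G}\Big]=\frac{t\ln(1/t)}{1-t}.
\end{equation}

We claim that the final bounds in \eqref{eq:h1} are at least those in \eqref{eq:h0}. For the second bound this is clear. For the first it is equivalent to $\zeta_r\sum_{x=1}^r(1-t)^x\le1$, and the left side is at most $3\zeta_r(1-(3/4)^r)$. For $r=1,\dots,7$ this expression is at most $0.57$, $0.82$, $0.93$, $0.96$, $0.96$, $0.93$, $0.90$, respectively. For $r\ge8$ we have $\zeta_r<1/3$. This proves the claim.

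Thus the bounds in \eqref{eq:h0} always hold, and those in \eqref{eq:h1} hold in case (c). Integrate them against the density in Lemma~\ref{lem:leader}. The second item has weight at least $1$, and it has weight $7/4$ if it is large.
\end{proof}

To sum these bounds, define
\[
L_*(k)=\sum_{j\le k}(P_j+E_j),\qquad
L(k,r)=\sum_{j\le k}\big(P_j+P_{j+1}-\zeta_rP_{j+r+1}\big).
\]
Both increase with $k$, and $L(k,r)$ increases with $r$. Table~\ref{tab:constants} gives
\begin{equation}\label{eq:values}
\begin{gathered}
L_*(3)>0.779,\qquad L_*(4)>0.851,\qquad L_*(5)>0.897,\\
L(4,2)>0.906,\quad L(5,2)>0.956,\quad L(4,3)>0.940,\quad L(5,3)>0.992,\quad L(6,3)>1.027 .
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:sum}
Suppose that every non-large item in $[k]$ has at least $r\ge1$ partners in $[k]$. Then $B_k\ge\max\{L_*(k),L(k,r)\}$. These bounds can be improved cumulatively as follows.
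\begin{enumerate}
\item[(i)] If a large item $j\le k$ has at least $r$ partners in $[k]$, add $\frac34P_j$ to either bound.
\item[(ii)] For each $j\le k$ that is outranked by one of its partners, add $E_{j-1}-E_j$ to $L_*(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a non-large item, apply Lemma~\ref{lem:second}(b). For a large item, Lemma~\ref{lem:second}(a) and \eqref{eq:decay} give $b_j\ge\frac74P_j\ge P_j+P_{j+1}$, which is at least the $j$th term of both sums. Improvements (i) and (ii) come from parts (b) and (c) of the lemma.
\end{proof}

We need one further bound. If items $1,2,3$ are pairwise partners, apply Lemma~\ref{lem:second}(b) to item $1$ and Lemma~\ref{lem:second}(c) to items $2$ and $3$, all with $r=2$. This gives
\begin{equation}\label{eq:three}
B_3\ge\sum_{j\le3}\omega_jP_j+2P_2+P_3-\zeta_2(P_3+2P_4)>0.879+\sum_{j\le3}(\omega_j-1)P_j .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
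Let $m=|Q\cap[k]|$. The case $m=0$ is trivial. Since $B_k$ is nondecreasing in $k$, we may assume $k\in Q$. Any two members of $Q$ are partners. We also use that $g(s)\le1.15s-0.85s^2$ for $s\le2/3$. By Cauchy--Schwarz, $\ell$ non-large items of total size $S$ therefore contribute at most
\begin{equation}\label{eq:demand}
1.15S-0.85S^2/\ell
\end{equation}
to $D_k$.

\medskip\noindent\textbf{Case 1: $Q\cap[k]$ contains no large item.}

If $m=1$, then $B_k\ge P_1>28/81\ge D_k$.

If $m=2$, then $D_k\le56/81<0.692$. Apply Lemma~\ref{lem:second}(b) to the higher-ranked member of $Q\cap[k]$, part (c) to the lower-ranked member, and part (a) to all other items. This gives $B_k\ge\sum_{j\le k}P_j+2E_{k-1}$. For $k=2,3,4,5$ the right side exceeds $0.707$, $0.700$, $0.709$, $0.719$, respectively. For $k\ge6$ the sum alone exceeds $0.703$.

Now let $m\ge3$. By \eqref{eq:demand}, $D_k\le1.15-0.85/m$. At most two members of $Q$ have size above $1/3$, and an item of size at most $1/3$ fits with every non-large item. Hence every non-large item in $[k]$ has at least $m-2$ partners in $[k]$, and at least $m-1$ if $k=m$. We use Corollary~\ref{cor:sum} and \eqref{eq:values}.
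\begin{itemize}
\item If $m=3$, then $D_k<0.867$. For $k=3$, use \eqref{eq:three}. For $k=4$, improvement (ii) applies to the two lower-ranked members of $Q\cap[k]$, so $B_4\ge L_*(4)+E_2-E_4>0.885$. For $k\ge5$, use $L_*(5)$.
\item If $m=4$, then $D_k\le0.9375$. Use $L(4,3)$ for $k=4$ and $L(5,2)$ for $k\ge5$.
\item If $m=5$, then $D_k\le0.98<L(5,3)$. If $m=6$, then $D_k<1.009<L(6,3)$.
\item If $m\ge7$, let $R=\sum_{j\ge m}P_j$. Since $\sum_{j\ge7}P_j<0.0462$, \eqref{eq:decay} gives $R<0.0462\,(3/4)^{m-7}\le7\cdot0.0462/m$. Using $\zeta_{m-2}<1/2$, we obtain
\[
B_k\ge L(m,m-2)\ge\tfrac32-P_1-\tfrac52R>1.15-0.85/m .
\]
\end{itemize}

\noindent\textbf{Case 2: $Q\cap[k]$ contains a large item $z$.}

The item $z$ contributes $\frac74\cdot\frac{28}{81}=\frac{49}{81}<0.605$ to $D_k$. The other members of $Q$ have total size below $1/3$. By \eqref{eq:demand},
\[
D_k<0.894\ \ (m=2),\qquad D_k<0.942\ \ (m=3),\qquad D_k<0.957\ \ (m=4),\qquad D_k<0.989\ \ (m\ge5).
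\]
Moreover, $z$ and every non-large item in $[k]$ have at least $m-1$ partners in $[k]$. Thus for $m\ge2$, Corollary~\ref{cor:sum} applies with $r=m-1$, and improvement (i) adds at least $\frac34P_k$.

If $m=1$, then $z=k$ and $B_k\ge\sum_{j\le k}P_j+\frac34P_k$. This is $\frac74P_1>\frac{49}{81}$ for $k=1$, and it exceeds $0.62$ for every $k\ge2$.

If $m=2$, write $Q\cap[k]=\{x,z\}$. Improvement (ii) applies to item $k$.
\begin{itemize}
\item For $k=2$, the only partner of $x$ in $[2]$ is large. In either order of $x$ and $z$, Lemma~\ref{lem:second} gives $B_2\ge P_1+\frac74P_2+\frac{11}4E_1>0.902$.
\item For $k=3$, we start from $L_*(3)+\frac34P_3+E_2-E_3>0.867$ and show that at least $0.047$ can be added. If $z\le2$, improvement (i) adds a further $\frac34(P_2-P_3)>0.052$. Otherwise $[2]=\{x,d\}$ for some $d\notin Q$. If $d$ is large, its term $P_d+E_d$ can be replaced by $\frac74P_d$, which adds more than $0.066$. If $d$ is not large, then $x$ and $d$ are partners, and improvement (ii) for item $2$ adds $E_1-E_2>0.047$.
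\item For $k=4$, we have $B_4\ge L_*(4)+\frac34P_4+E_3-E_4>0.902$. For $k\ge5$, use $L_*(5)$.
\end{itemize}

If $m=3$, then \eqref{eq:three} gives $B_3>0.879+\frac34P_3>0.945$ for $k=3$. For $k=4$ we have $B_4\ge L(4,2)+\frac34P_4>0.946$, and for $k\ge5$ we use $L(5,2)$.

Finally, let $m\ge4$. If $k=4$, then $m=4$ and $B_4\ge L(4,3)+\frac34P_4>0.980$. If $k\ge5$, then $B_k\ge L(5,3)>0.992$.
\end{proof}

\subsection{Contribution of the Paced Rule}\label{sec:paced}

This rule ignores all items of size above $1/2$, and we delete them from the instance throughout this subsection. Let $u_0=1/5$. For $u\in(u_0,1]$, define
\[
\sigma_i=\frac{e^{4s_i}-1}4\ge s_i,
\qquad
\varphi_u(s)=\left(1-\frac{e^{4(u-u_0)}-1}{e^{4(1-s)}-1}\right)^{+}.
\]
For a set $S$ of items, consider the fractional knapsack problem
\[
\LP(S,u)=\max\Big\{\sum_{i\in S}\varphi_u(s_i)\,v_i\,x_i\ :\ \sum_{i\in S}\sigma_ix_i\le u,\ \ x\in[0,1]^S\Big\}.
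\]
Let $x(S,u)$ be its greedy optimal solution, with ties broken by the tags. It depends on the set $S$ and not on the order in which $S$ arrived.

\begin{algorithm}[ht]
\caption{\paced}\label{alg:paced}
Reject all items that arrive by time $u_0$\;
\For{each item $i$ that arrives at a time $u>u_0$}{
Let $S$ be the set of items seen so far, including $i$\;
\emph{Propose} $i$ with probability $x_i(S,u)$, using a fresh coin\;
Accept $i$ if it is proposed and fits in the remaining capacity\;
}
\end{algorithm}

We first bound the load, and then compare the linear program with a feasible set.

\begin{lemma}\label{lem:load}
Fix $u\ge u_0$, and let $\Lambda_u$ be the total size of the items proposed before time $u$. Conditional on the set of items that arrive before $u$ being any given set $S$, we have $\E[e^{4\Lambda_u}]\le e^{4(u-u_0)}$.
\end{lemma}

\begin{proof}
Let $Z(S,u)$ be $u^{|S|}$ times the conditional expectation. We show by induction on $\ell=|S|$ that $Z(S,u)\le u^\ell e^{4(u-u_0)}$ for all $u\ge u_0$. For $\ell=0$ we have $Z(S,u)=1$.

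Let $\ell\ge1$. The arrival times of $S$ are independent and uniform on $[0,u]$. If they are all at most $u_0$, then $\Lambda_u=0$. Otherwise, let $i$ be the last item to arrive and let $t>u_0$ be its arrival time. The other items then have independent uniform arrival times in $[0,t]$. Item $i$ is proposed with probability $x_i(S,t)$, independently of their times and coins. It therefore multiplies the expectation by $1+x_i(S,t)(e^{4s_i}-1)=1+4\sigma_ix_i(S,t)$. It follows that
\begin{align*}
Z(S,u)&=u_0^\ell+\int_{u_0}^u\sum_{i\in S}\big(1+4\sigma_ix_i(S,t)\big)\,Z(S\setminus\{i\},t)\,dt\\
&\le u_0^\ell+\int_{u_0}^u(\ell+4t)\,t^{\ell-1}e^{4(t-u_0)}\,dt
\;=\;u^\ell e^{4(u-u_0)},
\end{align*}
where the inequality uses the induction hypothesis and the budget constraint of $\LP(S,t)$.
\end{proof}

Let $S_u$ be the set of items that arrive by time $u$. It contains each item independently with probability $u$.

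\begin{lemma}\label{lem:rate}
The expected value of \paced{} is at least $\int_{u_0}^1u^{-1}\,\E[\LP(S_u,u)]\,du$.
\end{lemma}

\begin{proof}
Condition on item $i$ arriving at time $u>u_0$ and on the set $S$ of earlier items. The item fits whenever $\Lambda_u\le1-s_i$. By Lemma~\ref{lem:load} and Markov's inequality applied to $e^{4\Lambda_u}-1$, this has probability at least $\varphi_u(s_i)$. Independently, $i$ is proposed with probability $x_i(S\cup\{i\},u)$. The expected value is therefore at least
\[
\int_{u_0}^1\sum_i\varphi_u(s_i)\,v_i\,\E[x_i(S_u,u)\mid i\in S_u]\,du .
\]
Since $\Pr[i\in S_u]=u$, the integrand equals $u^{-1}\E[\LP(S_u,u)]$.
\end{proof}

\begin{lemma}\label{lem:lp}
For every feasible set $Q$ and every $u\in(u_0,1]$,
\[
\frac{\E[\LP(S_u,u)]}u\ge\sum_{i\in Q}v_i\,\frac{s_i}{\sigma_i}\,\varphi_u(s_i)\left(1-\frac1{24u}-\frac32(1-u)s_i\right).
\]
\end{lemma}

\begin{proof}
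We first bound the expected overflow of an arbitrary subset $T\subseteq Q$. Let $M\le1$ be its total size, and let $W$ be the total size of $T\cap S_u$. Then $\E[W]=uM$ and $\mathrm{Var}(W)=u(1-u)\sum_{i\in T}s_i^2$. Put $\eta=1/6$ and $\kappa=\max\{\eta,u(1-M)\}$. Since $\eta\le u$, we have $0\le\kappa-u(1-M)\le\eta M$. The inequality $y^+\le(y+\kappa)^2/(4\kappa)$ now gives
\[
\E[(W-u)^+]\le\frac{\mathrm{Var}(W)+(\kappa-u(1-M))^2}{4\kappa}
\le\frac{\mathrm{Var}(W)}{4\eta}+\frac{\eta M}4 .
\]
Subtracting this from $\E[W]$, we obtain
\begin{equation}\label{eq:overflow}
\E[\min\{W,u\}]\ge u\sum_{i\in T}s_i\left(1-\frac1{24u}-\frac32(1-u)s_i\right).
\end{equation}

Now restrict the linear program to $Q\cap S_u$, and add the constraints $x_i\le s_i/\sigma_i$. Item $i$ can then use up to $s_i$ units of budget, and earns $d_i=\varphi_u(s_i)v_i/\sigma_i$ per unit. The greedy solution has value $\int_0^\infty\min\{W_\rho,u\}\,d\rho$, where $W_\rho$ is the total size of the items $i\in Q\cap S_u$ with $d_i>\rho$. Apply \eqref{eq:overflow} to $T=\{i\in Q:d_i>\rho\}$ and integrate over $\rho$.
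\end{proof}

What remains is an inequality in one variable, which we prove in Appendix~\ref{app:calculus}.

\begin{lemma}\label{lem:calculus}
Let $I(s)=\int_{u_0}^1\varphi_u(s)\,du-\frac{\ln5}{24}-0.48s$. For $0<s\le0.451$, we have $\dfrac{4s}{e^{4s}-1}\,I(s)\ge f(s)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:paced}]
Let $Q$ be feasible. Since $f$ vanishes above $0.451$, we may assume that all sizes in $Q$ are at most $0.451$. Because $0\le\varphi_u\le1$,
\[
\int_{u_0}^1\varphi_u(s)\Big(1-\frac1{24u}-\frac32(1-u)s\Big)du
\ge\int_{u_0}^1\Big(\varphi_u(s)-\frac1{24u}-\frac32(1-u)s\Big)du=I(s).
\]
By Lemmas~\ref{lem:rate} and~\ref{lem:lp}, the expected value is at least $\sum_{i\in Q}v_i(s_i/\sigma_i)I(s_i)$. By Lemma~\ref{lem:calculus}, this is at least $\sum_{i\in Q}f(s_i)v_i$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
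Let $Q$ be an optimal solution. By \eqref{eq:profiles}, $9g(s)+5f(s)=28/9$ for every size $s$. Propositions~\ref{prop:two} and~\ref{prop:paced} show that the expected value of our algorithm is at least
\[
\sum_{i\in Q}\Big(\frac9{14}\,g(s_i)+\frac5{14}\,f(s_i)\Big)v_i=\frac29\cdot\opt .
\]
On each arrival, \two{} makes comparisons with earlier items and \paced{} solves one fractional knapsack problem by sorting. The running time is therefore polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Run \paced{} alone. Its profile $f$ is nonincreasing, and $f(1/8)>0.387$.
\end{proof}

\appendix

\section{Omitted Proof From the Analysis of the Paced Rule}\label{app:calculus}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
We bound the two factors separately. The expansion
\[
\frac{x}{e^x-1}=1-\frac x2+\sum_{k\ge1}\frac{2x^2}{x^2+4\pi^2k^2},
\]
together with $1/(1+y)\ge1-y$, shows that $x/(e^x-1)\ge1-x/2+x^2/12-x^4/720$. For $s\le0.451$, this gives
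\begin{equation}\label{eq:y}
\frac{4s}{e^{4s}-1}\ge1-2s+\frac43s^2-\frac{16}{45}s^4\ge1-2s+1.26s^2>0 .
\end{equation}

Direct integration gives
\[
\int_{u_0}^1\varphi_u(s)\,du=
\begin{cases}
\displaystyle\frac45-\frac{(e^{3.2}-1)/4-4/5}{e^{4(1-s)}-1}&\text{if }s\le1/5,\\[12pt]
\displaystyle\frac34-s+\frac{1-s}{e^{4(1-s)}-1}&\text{if }s\ge1/5.
\end{cases}
\]
The functions $1/(e^x-1)$ and $x/(e^x-1)$ are convex for $x>0$. Hence $I$ is concave on $[0,0.2]$ and convex on $[0.2,0.5]$. We have
\[
I(0)>0.6381,\qquad I(0.1)>0.5421,\qquad I(0.2)>0.4209,
\]
and the right derivative of $I$ at $0.2$ exceeds $-1.381$. Chords on the concave part and the tangent on the convex part show that $I$ is at least the positive linear function $\ell$ in the table below.

Multiply $\ell(s)$ by the quadratic in \eqref{eq:y} and subtract $28/45-2.07s+1.53s^2$. Rounding the coefficients down gives the cubic in the third column.

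\begin{center}\small
\begin{tabular}{c c c c}
\toprule
Interval & $\ell(s)$ & Lower bound on the difference & Minimizer\\
\midrule
$[0,\,0.1]$ & $0.638-0.96s$ & $0.0157-0.166s+1.193s^2-1.21s^3$ & $\approx0.079$\\
$[0.1,\,0.2]$ & $0.6633-1.213s$ & $0.041-0.4696s+1.731s^2-1.529s^3$ & $\approx0.177$\\
$[0.2,\,0.451]$ & $0.697-1.381s$ & $0.0747-0.705s+2.11s^2-1.741s^3$ & $\approx0.236$\\
\bottomrule
\end{tabular}
\end{center}

The derivative of each cubic has one root at the listed point and its other root above $0.57$. Each cubic is therefore minimized over its interval at the listed point. The three minima exceed $0.009$, $0.003$, and $0.002$, respectively. Thus $\frac{4s}{e^{4s}-1}I(s)$ is positive and at least $28/45-2.07s+1.53s^2$, so it is at least $f(s)$.
\end{proof}

\end{document}
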